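# The communication complexity of interactive multi-party secret key agreement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several parties hold correlated strings with a known Kolmogorov complexity profile and want to agree on a secret key over a public channel. Caillat-Grenier and Romashchenko found the worst-case communication cost of a longest key for three parties, symmetric profiles, public coins and simultaneous messages. They left interactive protocols and private coins as open problems. We solve both. For three parties we determine the cost for every non-degenerate profile, symmetric or not, with and without interaction, and for a range of key lengths. We also obtain tight bounds for any number of parties. The lower bounds hold even for protocols with small success probability.

## 1. Introduction

### 1.1 Setting

Fix $m\ge3$ and let $V=\{1,\dots,m\}$. Party $i$ holds $x_i\in\{0,1\}^n$, and $C$ denotes plain Kolmogorov complexity. All constants, including those in $O(\cdot)$, depend only on $m$ and the universal machine. We fix sufficiently large constants $c_1\ll c_0$ and $\Gamma$. The parameters $\delta,\lambda$ are integers with $c_0\log n\le\delta\le\lambda\le n$, where $n\ge2$.

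A *profile* is an integer-valued monotone submodular function $h$ on the subsets of $V$, with $h(\emptyset)=0$ and $h(i)\le n$. An input $x$ is *admissible* if $|C(x_S)-h(S)|\le\delta$ for all nonempty $S$. The quantities $h(S\mid U)$, $I(S:U)$ and $I(S:U\mid W)$ are defined from $h$ by the usual formulas. Put $\alpha_j=h(j\mid V-j)$.

For a partition $\pi$ of a set $U\subseteq V$, put
$$D_\pi=\sum_{B\in\pi}h(B)-h(U).$$
Write $D(U)$ for this quantity when $\pi$ consists of singletons. The maximal key length is [CN, CZ, RZ]
$$\kappa=\min\Big\{\frac{D_\pi}{|\pi|-1}:\ \pi\text{ a partition of }V,\ |\pi|\ge2\Big\}.$$

In a *protocol* the parties broadcast bits. The public random string $R$ and the previous bits determine who speaks next, or that the conversation is over. Each party computes its bits and its output from its input, its private coins, $R$ and the previous bits. The transcript is denoted by $T$. The numbers of rounds and coins are unrestricted, and a run that does not halt is a failure. In a *simultaneous-message (SM)* protocol, each party sends one self-delimiting message that does not depend on the other messages.

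**Definition.** Let $s$ be an integer or $\kappa$. In a given class of protocols, an $s$-bit key *has cost $F$* if both of the following hold.

* **Upper bound.** Some public-coin protocol with an $O(\log n)$-bit program sends at most $F+O(\delta)$ bits. On every admissible input, with probability at least $1-1/n$, all parties output the same $\lfloor s\rfloor$-bit string $K$, and $C(K\mid T,R)\ge s-O(\delta)$.
* **Lower bound.** Take any protocol with public and private coins and a program of at most $\lambda$ bits. Suppose that on every admissible input, with probability at least $2^{-\lambda}$, all parties output the same $K$, with $C(K\mid T,R)\ge s-\lambda$ and $|T|\le L$. Then $L\ge F-O(\lambda)$.

### 1.2 Previous results

Romashchenko and Zimand [RZ], following Csiszár and Narayan [CN], obtain a $\kappa$-bit key with $h(V)-\kappa$ bits of communication. This is the *omniscience* protocol. For two parties, tight lower bounds are proved in [RZ] for public coins and in [GR, CRZ] for private coins.

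For more than two parties, the best result known to us is the main theorem of Caillat-Grenier and Romashchenko [CR]. It concerns symmetric three-party profiles. With $\alpha=h(1\mid23)$ and $\beta=I(1:2\mid3)$, it says that public-coin SM protocols need the full omniscience cost $3\alpha+\frac32\beta$. For their main family of profiles, they also give an interactive protocol with $2\alpha+\frac32\beta$ bits. They ask for the true interactive cost and for an extension to private coins.

For i.i.d. sources there are lower bounds in terms of common information [T, MKS, CMKZ]. They have been evaluated mainly for sources made of shared independent blocks, where the answer does not grow with $\alpha$.

### 1.3 New results

For $m=3$, write $I_{ab}=I(a:b)$ and number the parties so that $I_{12}\ge I_{13}\ge I_{23}$.

**Theorem 1 (three parties).** *Let $h$ be any three-party profile, and let $I_{13}+\Gamma\lambda\le s\le\kappa$.*

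*(a) For interactive protocols, an $s$-bit key has cost*
$$\min_{\{j,a,b\}=V}\Big(h(V\mid j)+\max\{0,\ s-I_{ab}\}\Big).$$

*(b) Put $M=h(V)-D(V)+s$. For SM protocols, the cost is $M$ if $s\ge I_{12}+\Gamma\lambda$, and it is $\min\{M,\ h(V\mid3)\}$ if $s\le I_{12}$.*

The difference $I(a:b\mid j)-I_{ab}$ is the same for all three pairs. So $\varepsilon=I(2:3\mid1)$ is the smallest conditional mutual information. Checking the four partitions in the definition of $\kappa$ gives
$$I_{13}+\varepsilon/2\le\kappa\le I_{13}+\varepsilon. \tag{1}$$
Thus Theorem 1 covers the longest key whenever all three conditional mutual informations are at least $2\Gamma\lambda$. Some non-degeneracy assumption is necessary, in [CR] as well: independent strings have $\kappa=0$ and need no communication.

For symmetric profiles with $\beta\ge2\Gamma\lambda$, **the interactive cost of a longest key is $2\alpha+\frac32\beta$, and the SM cost remains $3\alpha+\frac32\beta$ with private coins.**

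For general $m$, call $h$ *balanced* if $\kappa=D(V)/(m-1)$. This is the "Type $\mathcal S$" condition of [MKS]. For an integer $\varepsilon>0$, let $h^+$ agree with $h$ except that $h^+(V)=h(V)+\varepsilon$. Call $h$ *$\varepsilon$-extendable* if some tuple of $n$-bit strings has complexities within $\delta/c_1$ of $h^+$.

**Theorem 2 (many parties, interaction).** *Let $h$ be balanced and $\varepsilon$-extendable, with $\varepsilon\ge\Gamma\lambda$. For interactive protocols, a $\kappa$-bit key has cost*
$$h(V)-\kappa-\max_j\alpha_j .$$

A symmetric profile is a concave nondecreasing function of $|S|$. It can therefore be written, with nonnegative integer coefficients, as
$$h(S)=\alpha|S|+\sum_{d=1}^{m-1}\beta_d\min\{|S|,d\}. \tag{2}$$

**Theorem 3 (many parties, symmetric profiles).** *Let $h$ be as in (2).*

*(a) If $\beta_{m-1}\ge\Gamma\lambda$, the interactive cost of a $\kappa$-bit key is $h(V)-\kappa-\alpha$.*

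*(b) If $\beta_2+\dots+\beta_{m-1}\ge\Gamma\lambda$, its SM cost is $h(V)-\kappa$.*

**Method.** We take a set of inputs with profile $h^+$ and keep a random $2^{-\varepsilon}$ fraction of it. The subset has profile $h$ and admits a longer key than the original set. A good protocol must therefore distinguish the two sets. This forces some party $j$ to *hear* $h(V\mid j)$ bits. A separate argument bounds from below the number of bits that $j$ must *send*, and the two bounds add.

We use the hypothesis-testing converse of Tyagi and Watanabe [TW], reproved in the form we need. Random graphs were used to obstruct common information in [CMRSV]. Section 6 follows the plan of [CR]: a message must be informative about the other inputs, and a short message is not.

## 2. Upper bounds

For $r\ge0$, an *$r$-hash* of $x_S$ is the product of $x_S$ with a fresh public random matrix over $\mathbb F_2$ having $\lceil r\rceil+5\delta$ rows. The following lemma is the usual Slepian–Wolf argument (cf. [RZ]).

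**Lemma 1.** *Let $x$ be admissible. Consider $O(1)$ hashes, the $e$-th being an $r_e$-hash of $x_{S_e}$. Each of the following conclusions holds with probability $1-O(2^{-\delta})$.*

*(a) Let $J\subseteq U\subseteq V$, and let the sets $S_e$ lie in $U$ and cover $U\setminus J$. Suppose that $\sum_{e:\,S_e\cap B\ne\emptyset}r_e\ge h(B\mid U\setminus B)$ for all nonempty $B\subseteq U\setminus J$. Then $x_U$ can be computed from $x_J$, $R$ and the hashes.*

*(b) Suppose that $\sum_{e:\,S_e\subseteq S}r_e\le h(S)$ for all $S$. Then the $e$-th hash has complexity at least $r_e-O(\delta)$ given $R$ and the other hashes.*

*Proof.* (a) Enumerate the tuples $y_U$ such that $y_J=x_J$ and
$$C(y_B\mid y_{U\setminus B})\le h(B\mid U\setminus B)+3\delta$$
for all nonempty $B\subseteq U\setminus J$. By the chain rule, $x_U$ is on the list. Output the first tuple with the right hashes.

At most $2^{h(B\mid U\setminus B)+3\delta+1}$ listed tuples differ from $x_U$ exactly on $B$. Each has the right hashes with probability at most $2^{-h(B\mid U\setminus B)-5\delta}$. Apply the union bound.

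(b) Add an $(h(V)-\sum r_e)$-hash of $x_V$, with matrix $R'$. Now (a) applies with $J=\emptyset$ and $U=V$, so the hashes determine $x$ given $R,R'$. By symmetry of information, $C(x\mid R,R')\ge h(V)-O(\delta)$ with probability $1-O(2^{-\delta})$. The hashes other than the $e$-th have total length $h(V)-r_e+O(\delta)$. The claim follows. ∎

In each protocol below, the key is an $s$-hash cut to $\lfloor s\rfloor$ bits. Its secrecy follows by applying (b) to the messages together with this hash.

**Three parties, interactive.** Fix $j$. Since $s\ge I_{13}$, we can name the other parties $a,b$ so that $I_{aj}\le s$. They send hashes of their inputs with
$$r_a=h(a)-s,\qquad r_b=\alpha_b+s-I_{aj}.$$
We have $r_a\ge\alpha_a$ because $s\le I(a:bj)$. Also $r_b\ge\alpha_b$ and $r_a+r_b=h(V\mid j)$. Hence $j$ recovers both inputs.

Party $j$ now sends a $\rho$-hash of $(x_a,x_b)$, where $\rho=\max\{0,s-I_{ab}\}$. Since $r_a+\rho\ge h(a\mid b)$, party $b$ recovers $x_a$. The key is an $s$-hash of $x_a$.

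Condition (b) is an equality for $S=\{a\}$. For $S=\{a,b\}$ it reads
$$s+\rho\le I(j:ab)=D(V)-I_{ab},$$
which holds because $s\le I(j:ab)$ and $2s\le D(V)$. The case $S=\{b\}$ follows by subtraction and subadditivity. Sets containing $j$ follow by monotonicity. The total is $h(V\mid j)+\rho$, as in Theorem 1(a).

**Three parties, SM.** If $s\le I_{12}$, take $j=3$ above. Then $\rho=0$ and party 3 can stay silent, so the total is $h(V\mid3)$.

To achieve $M$, let the parties send hashes of their inputs with
$$r_1=\alpha_1+s-I_{23},\qquad r_2=\alpha_2+s-I_{13},\qquad r_3=h(3)-s.$$
These numbers sum to $M$. As above, parties 1 and 2 both recover all inputs. The key is an $s$-hash of $x_3$.

Condition (b) is an equality for $\{3\}$. For $\{2,3\}$, $\{1,3\}$ and $V$ it reads $s\le I(1:23)$, $s\le I(2:13)$ and $2s\le D(V)$ respectively. The remaining cases follow by subtraction and subadditivity.

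**Balanced profiles.** Put $r_i=h(i)-\kappa$ and $r(S)=\sum_{i\in S}r_i$, so that $r(V)=h(V)-\kappa$. For nonempty $S\ne V$, the partition into $S$ and singletons gives $D(V)-D(S)\ge(m-|S|)\kappa$. Equivalently, $r(S)\le h(S)-\kappa$. Taking complements,
$$r(B)\ge h(B\mid V\setminus B)\qquad(B\ne V). \tag{3}$$
If every party $i$ sends an $r_i$-hash of $x_i$, everyone recovers $x$, and a $\kappa$-hash of $x$ is secret. This is the omniscience protocol, with total $h(V)-\kappa$.

With interaction, let one party $j$ wait until it has recovered $x$. It then sends an $(r_j-\alpha_j)$-hash of $x_{V-j}$. For $i\ne j$ and nonempty $B\subseteq V\setminus\{i,j\}$, inequality (3) for $B\cup\{j\}$ gives
$$r(B)+r_j-\alpha_j\ge h\big(B\mid (V-j)\setminus B\big).$$
So everyone recovers $x_{V-j}$. The key is a $\kappa$-hash of $x_{V-j}$. Condition (b) holds because $r(S)\le h(S)$ and $r(V)-\alpha_j+\kappa=h(V-j)$. The total is $h(V)-\kappa-\alpha_j$. This generalizes the interactive protocol of [CR].

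**Symmetric profiles are balanced.** Here $D(S)$ is a convex function of $|S|$ that vanishes at $|S|=1$. Hence $D(S)\le(|S|-1)D(V)/(m-1)$, and
$$D_\pi=D(V)-\sum_{B\in\pi}D(B)\ge\frac{(|\pi|-1)D(V)}{m-1}.$$

All the upper bounds are now proved.

## 3. Two lemmas on secret keys

Let $P$ be an input distribution computable from $O(\log n)$ bits. Consider a protocol with an $O(\lambda)$-bit program. Assume that on $x\sim P$, with probability at least $2^{-\lambda-1}$, it produces a common key with $C(K\mid T,R)\ge s-O(\lambda)$ and $|T|\le L$. This follows from the lower-bound hypothesis whenever $x\sim P$ is admissible with probability at least $1/2$. All the claimed bounds are $O(n)$, so we may assume $L=O(n)$.

Fix a value of $R$ for which the success probability is at least $2^{-\lambda-1}$. A run has *outcome* $(t,k)$ if its transcript is $t$ and all parties output $k$. Let $p(t,k)$ be the probability of this outcome, and let $p(t)=\sum_kp(t,k)$.

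**Lemma 2.** *There is a set $G$ of outcomes with $p(G)\ge2^{-\lambda-2}$ such that every $(t,k)\in G$ satisfies*
$$|t|\le L,\qquad 0<p(t,k)\le2^{-s+O(\lambda)}p(t).$$

*Proof.* Let $G$ consist of the successful outcomes of positive probability that have $p(t)\ge2^{-L-\lambda-3}$. The last condition removes mass at most $2^{-\lambda-2}$.

For $(t,k)\in G$, choose the integer $b=O(n)$ with $2^{-b-1}<p(t)\le2^{-b}$. For any integer $0\le\sigma\le s$, fewer than $2^\sigma$ strings $k'$ satisfy $p(t,k')>2^{-b-\sigma}$. Since $p$ is lower semicomputable, these strings can be enumerated from $t$, $R$ and $O(\lambda)$ further bits. So they all have $C(k'\mid t,R)\le\sigma+O(\lambda)$.

Take $\sigma=\lfloor s-c\lambda\rfloor$ for a large constant $c$. Then $k$ is not one of these strings, so $p(t,k)\le2^{1-\sigma}p(t)$. If $\sigma<0$, this inequality is trivial. ∎

Call a mass *negligible* if it is $O(2^{-2\lambda})$. A property holds for *almost all outcomes* if it fails on a negligible part of $G$. Any constant number of such properties hold together for some outcome in $G$.

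We repeatedly use the following elementary fact.

> **(E)** If $u,v$ are subprobability vectors, the $u$-mass of $\{v>2^{2\lambda}u\}$ is at most $2^{-2\lambda}$.

Let $\phi_i(t,k\mid x_i)$ be the probability that party $i$, when fed the other parties' bits of $t$, sends its own bits of $t$ and outputs $k$. Private coins are independent, so outcome $(t,k)$ has probability $\prod_i\phi_i(t,k\mid x_i)$ on input $x$.

Call a function $q$ *$\ell$-split* if
$$q(t,k)=u(t)\prod_{b=1}^{\ell}v_b(k\mid t),$$
where $u$ and all the $v_b(\cdot\mid t)$ are subprobability vectors.

Suppose that the parties form $\ell$ groups with independent inputs. By the product formula, the groups remain independent given the transcript. Hence the outcome probability is $\ell$-split. This stays true if we ignore the output of one party that is not alone in its group. It also stays true if an additional party with no input and no output takes part in the conversation.

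**Lemma 3** (after [TW]). *If $q$ is $\ell$-split with $\ell\le m$, then for almost all outcomes*
$$q(t,k)\le2^{-(\ell-1)s+O(\lambda)}\,p(t,k).$$

*Proof.* By (E), almost all outcomes satisfy $u(t)\le2^{2\lambda}p(t)$, and also $v_b(k\mid t)\le2^{2\lambda}p(t,k)/p(t)$ for every $b$. For these outcomes,
$$q(t,k)\le2^{O(\lambda)}\,p(t,k)\,\big(p(t,k)/p(t)\big)^{\ell-1}.$$
Apply Lemma 2. ∎

## 4. Hard inputs

A *$\tau$-model* of $h$ is a set $H$ of inputs with the following properties:

* $|H|\ge2^{h(V)-\tau}$;
* for every $S\subseteq V$, the projection $H_S$ has at most $2^{h(S)+\tau}$ points;
* each point of $H_S$ has at most $2^{h(V)-h(S)+\tau}$ preimages in $H$.

Under the uniform distribution on $H$, every value of $x_S$ has probability at most $2^{-h(S)+2\tau}$.

### 4.1 A model of $h^+$

In Theorems 1, 2 and 3(a), the function $h^+$ has a $\tau$-model for some integer $\tau$ with $\log n\le\tau\le\delta/10$. We check this in each case.

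*Theorem 1.* Take $\varepsilon=I(2:3\mid1)$. Build the inputs from freely chosen blocks of bits:

* $I_{23}$ bits shared by all parties;
* $I_{12}-I_{23}$ bits shared by parties 1 and 2;
* $I_{13}-I_{23}$ bits shared by parties 1 and 3;
* private blocks of lengths $\alpha_1+\varepsilon$, $h(2)-I_{12}$ and $h(3)-I_{13}$.

After padding with zeros, the set of all such inputs is a $0$-model of $h^+$.

*Theorem 2.* We use typization [HRSV]. Let $z$ witness extendability. Take all inputs $y$ such that $C(y_S)\le C(z_S)$ and $C(y\mid y_S)\le C(z\mid z_S)$ for every $S$. Counting programs and using the chain rule bounds the projections and fibres of this set. The set contains $z$ and is enumerable from $O(\log n)$ bits, so it has at least $2^{C(z)-O(\log n)}$ elements. It is therefore an $O(\delta/c_1+\log n)$-model of $h^+$.

*Theorem 3(a).* Take $\varepsilon=\beta_{m-1}$. Then $h^+$ has the form (2), with $\alpha+\varepsilon$ in place of $\alpha$ and $0$ in place of $\beta_{m-1}$. Every profile of the form (2) is realized up to $O(\log n)$. Use private random strings for the first term. For the $d$-th term, use the values at $m$ distinct points of a random polynomial of degree less than $d$ over $\mathbb F_{2^{\beta_d}}$, omitting terms with $2^{\beta_d}<m$. Thus $h$ is $\varepsilon$-extendable, and Theorem 3(a) is a special case of Theorem 2.

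### 4.2 Random thinning

Put $N=2mn$. If $Z$ is a sum of independent indicators, then $\mathbb E\,2^Z\le e^{\mathbb EZ}$. Hence
$$\Pr[Z\ge2\,\mathbb EZ+u]\le2^{-u}.$$
Suppose we have such a sum $Z(A_1,\dots,A_\ell)$ for every choice of nonempty subsets $A_i$ of given sets of size at most $2^{mn}$. We have $\sum_{A\ne\emptyset}2^{-N|A|}\le2^{1-mn}$. So with probability at least $1-2^{1-mn}$, all choices satisfy
$$Z(A_1,\dots,A_\ell)\le2\,\mathbb EZ(A_1,\dots,A_\ell)+N\sum_i|A_i|. \tag{4}$$

We may assume $h(V)\ge2\lambda$, since otherwise all the lower bounds are trivial.

**Lemma 4.** *There are a $\tau$-model $H^+$ of $h^+$ and a $3\tau$-model $H\subseteq H^+$ of $h$, both computable from $O(\log n)$ bits, with the following properties. Let $P$ and $Q$ be uniform on $H$ and $H^+$ respectively.*

*(a) At least half of the elements of $H$ are admissible.*

*(b) For every partition $\pi$ of $V$ and all functions $f_B:H^+_B\to[0,1]$,*
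$$\mathbb E_P\prod_{B\in\pi}f_B(x_B)\le4\,\mathbb E_Q\prod_{B\in\pi}f_B(x_B)+\frac N{|H|}\sum_{B\in\pi}\ \sum_{z\in H^+_B}f_B(z). \tag{5}$$

*Proof.* Start with a $\tau$-model $H^+$ of $h^+$. Form $H$ by keeping each element independently with probability $2^{-\varepsilon}$. With positive probability, the following three events all occur.

* $|H|\ge2^{-\varepsilon-1}|H^+|$, by Chebyshev's inequality.
* For all $S\ne V$, every fibre over $H_S$ has size at most $2^{h(V)-h(S)+\tau+1}+N$, by the tail bound and a union bound.
* For every $\pi$, inequality (4) holds for $Z=|H\cap\prod_{B\in\pi}A_B|$.

The first two events make $H$ a $3\tau$-model of $h$. The first and third give (5) for indicator functions. These conditions are decidable, so we take the first pair $(H^+,H)$ that satisfies them. For general $f_B$, average (5) over the sets $\{f_B>\theta_B\}$, with independent uniform thresholds $\theta_B\in[0,1]$.

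Every $x\in H$ has $C(x_S)\le h(S)+3\tau+O(\log n)$. Also $\Pr_P[C(x_S)<h(S)-\delta]\le2^{6\tau-\delta}$. This proves (a). ∎

For a partition $\pi$ of $V$ with at least two blocks, let $Q_\pi$ be uniform on $\prod_{B\in\pi}H^+_B$. Comparing cardinalities gives
$$Q(x)\le2^{D_\pi-\varepsilon+O(\lambda)}\,Q_\pi(x). \tag{6}$$

## 5. The interactive lower bound

Apply Section 3 to the distribution $P$ of Lemma 4. Let $b_j(t)$ be the number of bits that party $j$ sends in $t$. It hears the other $|t|-b_j(t)$ bits.

**Lemma 5 (every party must speak).** *Let $j\in V$, and let $\pi$ be a partition of $V-j$. For almost all outcomes,*
$$b_j(t)\ge(|\pi|-1)s-D_\pi-O(\lambda).$$

*Proof.* Dropping the factor $\phi_j\le1$ gives
$$p(t,k)\le\mathbb E_P\prod_{i\ne j}\phi_i(t,k\mid x_i).$$
The distribution of $x_{V-j}$ is pointwise at most $2^{D_\pi+O(\lambda)}$ times the uniform distribution on $\prod_{B\in\pi}H_B$.

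Run the protocol on this uniform distribution, replacing $j$ by a party that sends fair coin flips and has no output. The resulting outcome probability $q$ is $|\pi|$-split, and
$$p(t,k)\le2^{D_\pi+b_j(t)+O(\lambda)}\,q(t,k).$$
Apply Lemma 3 and divide by $p(t,k)$. ∎

**Lemma 6 (some party must listen).** *Suppose that some partition $\pi_0$ of $V$ with at least two blocks satisfies*
$$(|\pi_0|-1)s\ge D_{\pi_0}-\varepsilon+\Gamma\lambda. \tag{7}$$
*Then for almost all outcomes there is a party $j$ with $|t|-b_j(t)\ge h(V\mid j)-O(\lambda)$.*

*Proof.* Let $q(t,k)$ be the outcome probability under $Q$. By (6), (7) and Lemma 3, almost all outcomes satisfy $q(t,k)\le p(t,k)/8$. For such an outcome, apply (5) to the singleton partition, with $f_j=\phi_j(t,k\mid\cdot)$. The first term on the right is at most $p(t,k)/2$, so
$$p(t,k)\le\frac{2N}{|H|}\sum_j\ \sum_{x_j\in H_j^+}\phi_j(t,k\mid x_j). \tag{8}$$

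Once $x_j$ and the private coins of $j$ are fixed, the bits that $j$ hears determine both $t$ and its output $k$. Hence the sum of $\phi_j(t,k\mid x_j)$ over all outcomes in which $j$ hears at most $\ell$ bits is at most $2^{\ell+1}$.

Let $G_1$ be the set of outcomes that satisfy (8) and in which every $j$ hears at most $h(V\mid j)-c\lambda$ bits. Summing (8) over $G_1$ gives
$$p(G_1)\le\frac{2N}{2^{h(V)-3\tau}}\sum_j2^{h(j)+\tau}\,2^{h(V\mid j)-c\lambda+1}=4mN\,2^{4\tau-c\lambda}.$$
This is negligible for a large constant $c$. ∎

Choose an outcome in $G$ that satisfies Lemma 6 and all instances of Lemma 5. For the party given by Lemma 6, add the bits it hears to the bits it sends. Under condition (7), we obtain
$$L\ \ge\ \min_j\Big(h(V\mid j)+\max_{\pi\text{ partition of }V-j}\big[(|\pi|-1)s-D_\pi\big]\Big)-O(\lambda). \tag{9}$$

**Proof of Theorem 1(a).** For $\pi_0=\{\{1,2\},\{3\}\}$ we have $D_{\pi_0}-\varepsilon=I_{13}$, so (7) holds. The two partitions of $V-j=\{a,b\}$ contribute $0$ and $s-I_{ab}$ to the maximum in (9). ∎

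**Proof of Theorems 2 and 3(a).** Here $s=\kappa$ and $(m-1)\kappa=D(V)$. So (7) holds for the singleton partition of $V$. Using the singleton partition of $V-j$ in (9), we get
$$h(V\mid j)+(m-2)\kappa-D(V-j)=h(V-j)-\kappa=h(V)-\kappa-\alpha_j .$$
Minimize over $j$. ∎

## 6. Simultaneous messages

### 6.1 A message must be informative

Consider an SM protocol in the setting of Section 3. Assume that under $P$ each $x_i$ lies in a set $X_i$ of size at most $2^{h(i)+O(\lambda)}$.

Fix a party $j$ and write $y=x_{V-j}$. Let $\mu$ denote the message of $j$ in the transcript $t$, and let $e(\mu\mid x_j)$ be the probability that $j$ sends $\mu$. We also use $P$ for joint and conditional probabilities involving this message. Put
$$\psi(t,k\mid y)=\prod_{i\ne j}\phi_i(t,k\mid y_i).$$
For fixed $\mu$ and $y$,
$$\sum_{(t,k)\text{ with message }\mu}\psi(t,k\mid y)\le1. \tag{10}$$

Let $g=(m-2)s-D(V-j)$. For a large constant $c$, call a pair $(\mu,y)$ *heavy* if
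$$P(y\mid\mu)>2^{g-h(V-j)-c\lambda}.$$

**Lemma 7.** *For almost all outcomes,*
$$p(t,k)\le2\sum_{y:\ (\mu,y)\text{ heavy}}P(\mu,y)\,\psi(t,k\mid y). \tag{11}$$

*Proof.* We have $p(t,k)\le\sum_yP(\mu,y)\psi(t,k\mid y)$. Define $q(t,k)=P(\mu)\,\mathbb E_y\psi(t,k\mid y)$, where $y$ is uniform on $\prod_{i\ne j}X_i$. The terms that are not heavy sum to at most
$$2^{g+D(V-j)-c\lambda+O(\lambda)}\,q(t,k).$$
The function $q$ is $(m-1)$-split, because it describes a run in which $j$ samples its message without any input. By Lemma 3, for large $c$ these terms sum to at most $p(t,k)/2$ for almost all outcomes. ∎

Call $\mu$ *short* if $|\mu|\le\alpha_j+g-c'\lambda$, where $c'$ is a constant much larger than $c$.

### 6.2 Proof of Theorem 1(b)

Use $P$ and $Q$ from Lemma 4. Let $V-j=\{a,b\}$, so that $g=s-I_{ab}$. Assume that $j\in\{1,2\}$, or that $j=3$ and $s\ge I_{12}+\Gamma\lambda$. We claim that $\mu$ is not short for almost all outcomes.

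If $j\in\{1,2\}$, let $\pi=\{\{1,2\},\{3\}\}$. If $j=3$, let $\pi=\{\{1,3\},\{2\}\}$. Then $D_\pi-\varepsilon$ equals $I_{13}$ or $I_{12}$ respectively, and so is at most $s-\Gamma\lambda$. Put
$$\bar q(t,k)=\mathbb E_Q\big[e(\mu\mid x_j)\,\psi(t,k\mid y)\big].$$
Party $j$ is not alone in its block, so the same expectation under $Q_\pi$ is $2$-split. By (6) and Lemma 3, almost all outcomes satisfy $\bar q(t,k)\le p(t,k)/16$.

Let $G_1$ consist of the outcomes that satisfy this inequality and (11), and whose message $\mu$ is short. Define
$$f_\mu(y)=\mathbf 1[(\mu,y)\text{ heavy}]\sum_{(t,k)\in G_1\text{ with message }\mu}\psi(t,k\mid y).$$
By (10), $f_\mu\le1$. Its support has at most $2^{h(V-j)-g+c\lambda}$ points. There are at most $2^{\alpha_j+g-c'\lambda+1}$ short messages.

Apply (11), and then (5) with the partition $\{\{j\},V-j\}$:
$$
\begin{aligned}
p(G_1)&\le2\sum_{\mu\text{ short}}\mathbb E_P\big[e(\mu\mid x_j)f_\mu(y)\big]\\
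&\le8\,\bar q(G_1)+\frac{2N}{|H|}\Big(|H_j^+|+2^{h(V)+(c-c')\lambda+1}\Big)\\
&\le\tfrac12\,p(G_1)+2^{O(\lambda)}\Big(2^{-h(V\mid j)}+2^{(c-c')\lambda}\Big).
\end{aligned}
$$
By (1),
$$h(V\mid j)\ge I(a:b\mid j)\ge\varepsilon\ge s-I_{13}\ge\Gamma\lambda.$$
Hence $p(G_1)$ is negligible, which proves the claim.

Choose an outcome that satisfies Lemma 6 and all applicable instances of the claim. Let $j$ be the party given by Lemma 6. If the claim applies to $j$, then
$$L\ge h(V\mid j)+\alpha_j+s-I_{ab}-O(\lambda)=M-O(\lambda).$$
Otherwise $j=3$ and $s<I_{12}+\Gamma\lambda$, and Lemma 6 alone gives $L\ge h(V\mid3)-O(\lambda)$. ∎

### 6.3 Proof of Theorem 3(b)

**The input distribution.** For $i\in V$ and $2\le d\le m-1$, we will choose functions
$$F_{i,d}:\{0,1\}^{\alpha}\times\{0,1\}^{d\beta_d}\to\{0,1\}^{\beta_d}.$$
Sample independent uniform strings $z\in\{0,1\}^{\beta_1}$, $u_i\in\{0,1\}^\alpha$ and $w_d\in\{0,1\}^{d\beta_d}$. Party $i$ receives
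$$x_i=\big(z,\ u_i,\ (F_{i,d}(u_i,w_d))_{d=2}^{m-1}\big),$$
padded with zeros. By (2), $x_S$ takes at most $2^{h(S)}$ values. We require two properties.

1. For every $S$, the collision probability of $x_S$ is $O(2^{-h(S)})$.
2. For every $F=F_{i,d}$ and all sets $A\subseteq\{0,1\}^{\alpha}\times\{0,1\}^{\beta_d}$ and $B\subseteq\{0,1\}^{d\beta_d}$,
$$\#\{(u,w):\ w\in B,\ (u,F(u,w))\in A\}\le2^{1-\beta_d}|A||B|+N(|A|+|B|). \tag{12}$$

For independent random functions, the expected collision probability of $x_S$ is at most
$$2^{-\beta_1-\alpha|S|}\prod_{d=2}^{m-1}\big(2^{-d\beta_d}+2^{-|S|\beta_d}\big)\le2^{m-h(S)}.$$
By Markov's inequality, property 1 holds with probability at least $1/2$. By (4), property 2 holds with probability at least $1-m^22^{1-mn}$. Take the first family of functions with both properties.

The resulting distribution is computable from $O(\log n)$ bits, so $C(x_S)\le h(S)+O(\log n)$ always holds. By property 1 and Cauchy–Schwarz, $\Pr[C(x_S)<h(S)-\delta]=O(2^{-\delta/2})$. Hence the input is admissible with probability at least $1/2$.

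**Removing the common block.** Regard $z$ as part of the public random string. This lowers the conditional complexity of the key by at most $\beta_1+O(\log n)$. Setting $\beta_1=0$ in (2) lowers both $\kappa$ and $h(V)$ by exactly $\beta_1$. We are therefore in the setting of Section 3 with $\beta_1=0$ and $s=\kappa$, and the target bound $h(V)-\kappa$ is unchanged. From (2),
$$g=h(j)-\alpha-\kappa=\sum_{d=2}^{m-1}\frac{d-1}{m-1}\,\beta_d\ \ge\ \frac{\Gamma\lambda}{m-1}.$$

**What one message reveals.** Fix $j$. Write $P_d(\mu)=P(\mu\mid w_2,\dots,w_d)$, and put $P_1(\mu)=P(\mu)$. We show that for $2\le d\le m-1$, except with negligible probability,
$$P_d(\mu)\le2^{O(\lambda)}\max\{P_{d-1}(\mu),\,2^{-\alpha}\}. \tag{13}$$

Condition on $w_2,\dots,w_{d-1}$. Let $f_\mu(u,v)$ be the probability that $j$ sends $\mu$ when $u_j=u$ and the value $F_{j,d}(u_j,w_d)$ in its input is replaced by $v$. This probability is over the later $w$'s and the private coins of $j$. Then
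$$P_d(\mu)=\mathbb E_uf_\mu\big(u,F_{j,d}(u,w_d)\big).$$
Put $\nu(\mu)=\mathbb E_{u,v}f_\mu(u,v)$, with $u,v$ uniform. This is a subprobability vector. By (E), $\nu(\mu)\le2^{2\lambda}P_{d-1}(\mu)$ except with negligible probability.

If $\beta_d<3\lambda$, then $P_d(\mu)\le2^{3\lambda}\nu(\mu)$ always holds, and (13) follows. Otherwise let
$$B_\mu=\big\{w_d:\ P_d(\mu)>4N\max\{\nu(\mu),2^{-\alpha}\}\big\}.$$
Let $\theta_\mu$ be the probability that $\mu$ is sent and $w_d\in B_\mu$. Apply (12) with $B=B_\mu$, average over the level sets $A$ of $f_\mu$, and divide by $2^{\alpha+d\beta_d}$. This gives
$$\theta_\mu\le\big(2\nu(\mu)+N2^{-\alpha}\big)\frac{|B_\mu|}{2^{d\beta_d}}+N\nu(\mu)\,2^{-(d-1)\beta_d}.$$
By the definition of $B_\mu$, the first term is at most $\theta_\mu/2$. Since $d\ge2$, we get $\sum_\mu\theta_\mu\le2N2^{-\beta_d}$, which is negligible. This proves (13).

**Conclusion.** Except with negligible probability, all of the following hold.

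* $P(y)\le2^{-h(V-j)+O(\lambda)}$, by property 1 and Markov's inequality.
* $P(\mu\mid y)\le2^{2\lambda}P_{m-1}(\mu)$, by (E). Indeed, $P_{m-1}$ is the law of $\mu$ given $y$ and all the $w_d$.
* $P_{m-1}(\mu)\le2^{O(\lambda)}\max\{P(\mu),2^{-\alpha}\}$, by iterating (13).
* $P(\mu)\ge2^{-|\mu|-2\lambda}$, by (E) and Kraft's inequality.

Bayes' rule then gives
$$P(y\mid\mu)\le2^{-h(V-j)+\max\{0,\,|\mu|-\alpha\}+O(\lambda)}.$$
For large $c'$ and $\Gamma$, such a pair $(\mu,y)$ cannot be heavy if $\mu$ is short. So the heavy pairs with short $\mu$ have negligible probability. By (10) and (11), $\mu$ is not short for almost all outcomes.

This holds for every $j$. Hence in some outcome of $G$, every party sends at least $\alpha+g-O(\lambda)=h(j)-\kappa-O(\lambda)$ bits. Summing over $j$ gives $L\ge h(V)-\kappa-O(\lambda)$. ∎

## 7. Remaining questions

We have not determined the cost of three-party keys of length at most $I_{13}$, or the cost for unbalanced profiles with $m\ge4$. For extendable profiles, (9) still gives a lower bound in the latter case. Our hard inputs are found by exhaustive search, and explicit algebraic examples would be of interest.
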